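\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\GL{\mathcal L}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Gram Determinants of Real Tensors of Arbitrary Format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gram determinants of a real tensor are the numbers $\det(MM^T)$, where $M$ runs over its principal flattenings. Their joint range on the unit ball, the Gram locus, was studied by Seigal for binary tensors. We consider every format. We give an arithmetic criterion for the Gram locus to be a full box, and we find the Gram locus whenever the two largest dimensions agree. We decide when its convex hull is a polytope, and give the facets, for all three-way formats and for all higher formats outside one explicit family. For binary tensors of order at least four, Seigal's conjectured description is false, and no system of simultaneous polynomial inequalities can replace it.
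\end{abstract}

\section{Introduction}

A real tensor of order $n$ has $n$ principal flattenings, and each has a Gram determinant. Seigal \cite{Sei} called the set of tuples that occur on the unit ball the \emph{Gram locus}, and used it to study a question of Hackbusch and Uschmajew \cite{HU} on higher order singular values. For the format $2\times\cdots\times2$ she proved that its convex hull is the polytope on which no determinant exceeds the sum of the others. She described the locus itself for $n=3$, and conjectured a description for $n\ge4$.

Here we remove the restriction to binary tensors. Theorem \ref{cube} identifies the formats in which the Gram determinants satisfy no relation at all. Theorem \ref{hull} treats the convex hull in the other formats. For three-way tensors it lists every format in which the convex hull is a polytope, and it extends Seigal's inequality to an infinite family. Theorems \ref{binary} and \ref{twolarge} complete the description of the Gram locus when the two largest dimensions are equal, and disprove the conjecture for every $n\geq4$. Section \ref{remaining} states what is left undetermined.

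\begin{example}
The $3\times3\times3$ tensor with entries $T_{111}=T_{212}=T_{321}=1/\sqrt3$, and zeros elsewhere, has Gram matrices
$$\tfrac13\diag(1,1,1),\qquad \tfrac13\diag(2,1,0),\qquad \tfrac13\diag(2,1,0).$$
Its Gram determinants are $(\frac1{27},0,0)$, so the first exceeds the sum of the others. By Theorem \ref{cube}, every triple in $[0,\frac1{27}]^3$ occurs in this format.
\end{example}

Throughout, the format is $m_1\times\cdots\times m_n$, with $n\ge3$ and $2\le m_1\le\cdots\le m_n$. The $i$th Gram matrix of a tensor $T$ is $\rho_i=MM^T$, where $M$ is the flattening whose $m_i$ rows are labeled by the $i$th index. Its trace is $\|T\|^2$, and its eigenvalues are the squared higher order singular values.

\begin{definition}
Put $d_i=\det\rho_i$ and $D_i=m_i^{m_i}d_i$. The \emph{Gram locus} $\GL$ is the set of tuples $(D_1,\dots,D_n)$ of real tensors with $\|T\|\le1$. We also view it in the coordinates $d_i$.
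\end{definition}

By the AM--GM inequality, $\GL$ lies in the cube $[0,1]^n$, and $D_i=1$ holds exactly when $\rho_i=\Id/m_i$. Our results depend on four numbers:
$$a=m_{n-1},\qquad b=m_n,\qquad c=\prod_{j\le n-2}(m_j-1),\qquad N=\prod_{j\le n-1}m_j .$$

\begin{theorem}\label{cube}
The following are equivalent:
\begin{enumerate}
\item The Gram locus is $[0,1]^n$.
\item The convex hull of the Gram locus is $[0,1]^n$.
\item $b\le(a-1)c$ and $a^2+b^2-\gcd(a,b)^2\le abc$.
\end{enumerate}
\end{theorem}

We call these formats \emph{unconstrained}. They include all formats with $b\le ac-\max(a,c)$, and all with $a=b$ and $c\ge2$. In particular, $m\times\cdots\times m$ is unconstrained for $m\ge3$. The greatest common divisor matters: $3\times5\times6$ and $3\times6\times8$ are unconstrained, but $3\times5\times7$ is not.

\begin{theorem}\label{hull}
Consider a format that is not unconstrained.
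\begin{enumerate}
\item If $b>N$, the Gram locus is the facet $D_n=0$ of the cube. If $b=N$, its convex hull is cut out of the cube by $D_n\le D_j$ for $j<n$.
\item In format $m\times m\times m(m-1)$ with $m\ge3$, the convex hull is cut out of the cube by
$$D_3\le D_1+D_2 .$$
\item If $b<N$, the convex hull is not a polytope, unless the format is
\begin{equation}\label{family}
m\times\cdots\times m\times m^k(m-1)^{n-1-k}\qquad\text{for some }m\ge2,\ \ 1\le k\le n-2 .
\end{equation}
\end{enumerate}
\end{theorem}

For $n=3$, the family \eqref{family} consists of the formats in part 2 and Seigal's format $2\times2\times2$, so the classification is complete. For instance, in format $3\times3\times b$ the convex hull is the cube for $b=3,4$, a smaller polytope for $b=6$ and $b\ge9$, and not a polytope for $b=5,7,8$.

\medskip

If $a=b$, the formats not covered by Theorem \ref{cube} are $2\times\cdots\times2\times a\times a$. We start with $a=2$. According to \cite[Conjecture 1.5]{Sei}, for $n\ge4$ the Gram locus should be the part of $[0,\frac14]^n$ where $Q_1\ge Q_2$, with
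$$Q_1=\prod_{i=1}^n\Big(\sum_{j\ne i}d_j-d_i\Big),\qquad Q_2=\frac12\prod_{\pm}\big(\pm\sqrt{d_1}\pm\cdots\pm\sqrt{d_n}\big).$$
Let $\lambda(d)$ be the smaller root of $\xi^2-\xi+d$. Define
$$F=\prod(\xi_1+\cdots+\xi_n-1),\qquad G_i=\prod\Big(\sum_{j\ne i}\xi_j-\frac12\Big),$$
where each product runs over all choices of $\xi_j\in\{\lambda(d_j),1-\lambda(d_j)\}$ for the variables it involves. By symmetry in each pair of roots, these are polynomials in $d_1,\dots,d_n$.

\begin{theorem}\label{binary}
For binary tensors of order $n\ge3$, the Gram locus is the union of two subsets of $[0,\frac14]^n$: the set where $F\le0$, and the set where $G_1,\dots,G_n\ge0$. The polynomial $F$ is irreducible of degree $2^{n-1}$. The Gram locus is not of the form $\{g_1\ge0,\dots,g_r\ge0\}$ for any polynomials $g_1,\dots,g_r$. In particular, \cite[Conjecture 1.5]{Sei} is false for every $n\ge4$.
\end{theorem}

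\begin{theorem}\label{twolarge}
Consider the format $2\times\cdots\times2\times a\times a$ with $a\ge3$. Let $d$ satisfy $0\le d_i\le m_i^{-m_i}$, and put $u=\max(d_{n-1},d_n)$ and $v=\min(d_{n-1},d_n)$. Then $d$ is in the Gram locus if and only if there are real numbers $p\ge q\ge1/a$ and $r,s\ge0$ with
\begin{equation}\label{pqrs}
p+(a-2)q+r+s=1,\qquad u=p\,q^{a-2}(r+s),\qquad v=(p+s)\,q^{a-2}r,
\end{equation}
and $s\le\lambda(d_1)+\cdots+\lambda(d_{n-2})$.
\end{theorem}

The value of $q$ determines $p,r,s$ through two quadratic equations, so this is a test in one real variable.

\medskip

The question of which spectra the Gram matrices can have is the one-body quantum marginal problem, as explained in \cite{Kra}. For binary tensors it was solved by Higuchi, Sudbery and Szulc \cite{HSS} and by Bravyi \cite{Bra}. Their polygon inequalities determine the binary Gram locus in terms of the $\lambda(d_i)$, and Theorem \ref{binary} is derived from them. What it adds is the polynomial description and the consequences for the conjecture. Domanov, Stegeman and De Lathauwer \cite{DSL} extended the polygon inequalities to the largest singular values of cubical tensors. For full spectra, Klyachko \cite{Kly} gave a solution in terms of Schubert calculus. Complete lists of inequalities are available only in small formats; see \cite{Mor} for the current state. Beyond the binary case, we know of no earlier description of the Gram locus. Our proofs avoid these lists. They use the real convexity theorem of O'Shea and Sjamaar \cite{OS}, and existence theorems for tensors with scalar Gram matrices due to Bryan, Reichstein and Van Raamsdonk \cite{BRV} and Derksen, Makam and Walter \cite{DMW}.

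\section{The Vertices of the Cube}

We reduce Theorem \ref{cube} to a question about the vertices of the cube. Let $\Delta$ be the set of tuples $\x=(x^1,\dots,x^n)$, where $x^i$ lists the eigenvalues of $\rho_i$ in decreasing order, for real tensors of norm one. We regard $d_i$ and $D_i$ as functions on $\Delta$.

\begin{theorem}[Kirwan \cite{Kir}; O'Shea and Sjamaar {\cite[Theorem 3.1]{OS}}]\label{convexity}
In any format, $\Delta$ is a convex polytope. It equals the corresponding set for complex tensors, with Gram matrices $MM^*$.
\end{theorem}

This is the case of \cite[Theorem 3.1]{OS} in which $\prod U(m_i)$ acts on the projective space of complex tensors, and both involutions are complex conjugation. The subspace $\mathfrak a$ in that theorem is then the whole diagonal Cartan subalgebra.

The determinants are not linear on $\Delta$. The next lemma gets around this.

\begin{lemma}\label{miranda}
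Fix $d\in\R^n$. Let $A_i$ and $B_i$ be convex subsets of $\R^{m_i}$ such that the product of the coordinates is at most $d_i$ on $A_i$, and at least $d_i$ on $B_i$. Suppose that for every $S\subseteq\{1,\dots,n\}$ there is a point $\x_S\in\Delta$ whose $i$th component is in $B_i$ for $i\in S$, and in $A_i$ for $i\notin S$. Then some real tensor of norm one has Gram determinants $d$.
\end{lemma}

\begin{proof}
For $t\in[0,1]^n$, the point
$$\x(t)=\sum_S\ \prod_{i\in S}t_i\prod_{i\notin S}(1-t_i)\ \x_S$$
is in $\Delta$, by Theorem \ref{convexity}. Its $i$th component is in $A_i$ when $t_i=0$, and in $B_i$ when $t_i=1$. So the continuous function $d_i(\x(t))-d_i$ is at most zero on the first facet, and at least zero on the opposite one. By the Poincar\'e--Miranda theorem \cite{Mir}, these $n$ functions have a common zero.
\end{proof}

Let $e_1\le\cdots\le e_k$ and $M$ be positive integers. Call $(e_1,\dots,e_k;M)$ \emph{scalable} if some non-zero real tensor of format $e_1\times\cdots\times e_k\times M$ has its first $k$ Gram matrices scalar.

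\begin{proposition}[\cite{BRV,DMW}]\label{scalable}
Put $K=Me_1\cdots e_{k-1}$.
\begin{enumerate}
\item $(e_1;M)$ is scalable if and only if $e_1\le M$.
\item $(e_1,e_2;M)$ is scalable if and only if $e_1^2+e_2^2-\gcd(e_1,e_2)^2\le Me_1e_2$.
\item If $k\ge2$ and $K-e_k\ge e_{k-1}$, then $(e_1,\dots,e_k;M)$ is scalable.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{convexity} we may work over $\mathbb C$. By the Kempf--Ness theorem \cite{KN}, scalability then means that some tensor is semistable for $\prod SL_{e_i}$. The first two statements are the cases $k=1,2$ of \cite[Theorem 1.4]{DMW}. By \cite[Theorem 1.5]{DMW}, semistable tensors exist if $e_k\le K/2$, and for $K/2<e_k<K$ their existence is unaffected when $e_k$ is replaced by $K-e_k$. Under the third hypothesis, the new value is still the largest dimension, and it is below $K/2$.
\end{proof}

Write $1_S$ for the vertex of the cube with support $S$. The vertex $1_\emptyset$ comes from a rank one tensor. A Gram matrix $\rho_j$ is singular exactly when the $j$th factor of the tensor lies in a hyperplane. Merging the factors outside $S$, we see for $S\neq\emptyset$ that
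\begin{equation}\label{vertex}
1_S\in\GL\iff\big((m_i)_{i\in S};M\big)\text{ is scalable, where }M=\prod_{j\notin S}(m_j-1).
\end{equation}
The two inequalities in Theorem \ref{cube} therefore say that $1_{\{n\}}$ and $1_{\{n-1,n\}}$ are in $\GL$.

\begin{lemma}\label{others}
If $b\le(a-1)c$, then $1_S\in\GL$ for every $S\ne\{n-1,n\}$.
\end{lemma}

\begin{proof}
For every $t$ we have $m_t(m_t-1)\le b(b-1)\le\prod_j(m_j-1)$, and so $m_t\le\prod_{j\ne t}(m_j-1)$. Let $e_1\le\cdots\le e_k$ be the dimensions indexed by a non-empty set $S$, and take $M$ as in \eqref{vertex}. Then $e_k\le M\prod_{i<k}(e_i-1)$. This settles $k=1$. For $k\ge3$ it gives
$$K-e_k\ \ge\ \prod_{i<k}e_i-\prod_{i<k}(e_i-1)\ \ge\ e_{k-1},$$
and Proposition \ref{scalable}(3) applies.

Let $k=2$. One of $n-1$ and $n$ lies outside $S$, and the smaller element of $S$ is at most $n-2$. Hence $M\ge e_1-1$, and $K-e_2\ge M\ge e_1-1$. Proposition \ref{scalable}(3) applies unless both are equalities, that is, unless $e_1=M+1$ and $e_2=M^2$. In that case $e_1\le e_2$ forces $M\ge2$, and
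$$Me_1e_2-e_1^2-e_2^2+1=M(M+1)(M-2)\ge0 ,$$
so Proposition \ref{scalable}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Statement 1 implies statement 2. If statement 2 holds then $\GL$ contains every vertex of the cube, which gives statement 3. Assume statement 3. By \eqref{vertex} and Lemma \ref{others}, every vertex comes from a tensor of norm one. Apply Lemma \ref{miranda} to any $d$ with $0\le d_i\le m_i^{-m_i}$. For $B_i$ take the single point $(1/m_i,\dots,1/m_i)$, and for $A_i$ take the vectors with last coordinate zero.
\end{proof}

The smallest eigenvalue of $\rho_i$ is linear on $\Delta$, and it is $0$ or $1/m_i$ exactly when $D_i$ is $0$ or $1$. So the unconstrained formats are also exactly those in which the smallest higher order singular values of a unit tensor can be prescribed independently in the intervals $[0,m_i^{-1/2}]$.

\section{The Convex Hull in the Constrained Formats}

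Let $M$ be the last flattening of $T$, and put $\rho=M^TM$, a matrix of size $N\times N$. Its partial traces are $\rho_1,\dots,\rho_{n-1}$. Suppose $b\le N$, so that the $b$ largest eigenvalues $\nu_1\ge\cdots\ge\nu_b$ of $\rho$ are those of $\rho_n$. Let $H$ be positive definite with eigenvalues $h_1\le\cdots\le h_N$. Von Neumann's trace inequality gives $\tr(H\rho)\ge\sum_{k\le b}h_k\nu_k$. With AM--GM, we obtain
\begin{equation}\label{test}
D_n\le\frac{\tr(H\rho)^b}{h_1\cdots h_b},\qquad\text{and hence}\qquad \log D_n\le b\big(\tr(H\rho)-1\big)-\sum_{k\le b}\log h_k .
\end{equation}

We also need a supply of examples. For a set $I$ of $b$ multi-indices $\alpha=(\alpha_1,\dots,\alpha_{n-1})$, let
$$T_I=\frac1{\sqrt b}\sum_{\alpha\in I}e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_{n-1}}\otimes f_\alpha ,$$
where the $f_\alpha$ are an orthonormal basis of $\R^b$. This tensor has $D_n=1$. For $j<n$, the matrix $\rho_j$ is diagonal, and it records the distribution of $\alpha_j$ on $I$.

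\begin{proof}[Proof of Theorem \ref{hull}, part 1]
If $b\ge N$, every positive semidefinite $N\times N$ matrix occurs as $\rho$. If $b>N$ then $D_n=0$, and $\rho=\rho_1\otimes\cdots\otimes\rho_{n-1}$, with factors of trace one, gives arbitrary values to the other determinants.

Let $b=N$ and $D_n>0$. Take $H$ in \eqref{test} to be $\rho_j^{-1}$ on the $j$th factor and the identity on the others. This gives $D_n\le D_j^{N/m_j}\le D_j$, a form of the Fiedler--Markham inequality \cite{FM}. The vertices of the stated polytope are $(1,\dots,1)$ and the vertices of the facet $D_n=0$. Tensor products as above give all of them except $(1,\dots,1,0)$. For that one, let $\rho$ be diagonal with the entries of $\frac1N\big(\mathbf 1+(e_1-e_2)^{\otimes(n-1)}\big)$, where $\mathbf 1$ is the all-ones array.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}, part 2]
The vertices of the stated polytope are the $1_S$ with $S\ne\{3\}$. They lie in $\GL$ by \eqref{vertex} and Proposition \ref{scalable}: use its first part for $\{1\}$ and $\{2\}$, its second for pairs, and its third for $\{1,2,3\}$. It remains to prove $D_3\le D_1+D_2$.

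Since $D_3$ has higher degree than $D_1$ and $D_2$, we may assume $\|T\|=1$. By continuity we may assume that all $D_i$ are positive. Rotate so that $\rho_1=\frac1m\diag(X)$ and $\rho_2=\frac1m\diag(Y)$, with $X$ and $Y$ decreasing. Both vectors have sum $m$, and their products are $D_1$ and $D_2$. By symmetry, assume that $x:=X_m\le Y_m$. We use two elementary bounds:
\begin{align}
2x(1/\xi-1)-(1-\xi)^2&\le x&&\text{for }\xi\ge\sqrt x,\label{e1}\\
2x(1-1/w)-(w-1)^2&\le x^2/(1+x)&&\text{for }w\ge1,\ x\le\tfrac12 .\label{e2}
\end{align}
For \eqref{e1}, put $\zeta=1/\xi-1$ and note that $(1-\xi)^2\ge x\zeta^2\ge x(2\zeta-1)$. The left side of \eqref{e2} is largest when $x=w^2(w-1)$, where it equals $x^2(2w-1)/w^4\le x^2/w^2$. There $w\le\frac32$, so $w^2\le w+1$ and $x\le w^2-1$. This proves \eqref{e2}.

We first bound $D_1$. Put $\xi=\sqrt{X_{m-1}}$ and
$$H=\diag\big(X_1^{-1/2},\dots,X_{m-1}^{-1/2},X_{m-1}^{-1/2}\big)\otimes\Id .$$
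Its $b$ smallest eigenvalues are the $X_i^{-1/2}$ with $i<m$, each taken $m$ times. By \eqref{test} and the identity $2\sqrt{X_i}=1+X_i-(1-\sqrt{X_i})^2$,
\begin{align*}
\log D_3&\le(m-1)\Big(\sum_{i<m}\sqrt{X_i}+\frac x\xi-m\Big)+\frac m2\log\frac{D_1}x\\
&\le-\frac{m-1}2E+\frac m2\log\frac{D_1}x,\qquad\text{where }E=1+x-\frac{2x}\xi+(1-\xi)^2 .
\end{align*}
We have $E\ge0$ because $\xi\ge\sqrt x$, and $E\ge1-2x$ by \eqref{e1}. Since $\log D_3\le\frac2m\log D_3$, we get $D_1\ge xD_3e^{2E/3}$. In particular $D_1\ge xD_3$, and the same argument gives $D_2\ge Y_mD_3\ge xD_3$. This finishes the proof if $x\ge\frac12$. From now on $x<\frac12$, and we have
\begin{equation}\label{first}
D_1\ge\kappa D_3,\qquad\text{where }\kappa=x+\tfrac23x(1-2x)\in[x,1).
\end{equation}

Next we bound $D_2$. Put $\beta_j=Y_j^{-1/2}$ and
$$H=\Id\otimes\diag(\beta)+(\beta_m-\beta_1)\diag(0,\dots,0,1)\otimes\Id .$$
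The diagonal entries with first index $m$ are at least $\beta_m$, and all others are at most $\beta_m$. So the $b$ smallest eigenvalues are the $\beta_j$, each taken $m-1$ times. Now \eqref{test} reads
$$\frac2{m-1}\log D_3\le\log D_2-\sum_j\big(1-\sqrt{Y_j}\big)^2+2x(\beta_m-\beta_1).$$
The left side is at least $\log D_3$, because $m\ge3$. Keep only the terms $j=1$ and $j=m$ of the sum, and apply \eqref{e1} with $\xi=\sqrt{Y_m}$ and \eqref{e2} with $w=\sqrt{Y_1}$. This gives
$$\log(D_3/D_2)\le x+x^2/(1+x).$$
On $[0,\frac12]$ the function $\frac23(1-2x)+\frac x2+\frac{x^2}3$ decreases to $\frac13$, while $\frac x{1+x}\le\frac13$. Therefore
$$x+\frac{x^2}{1+x}\le\kappa+\frac{x^2}2+\frac{x^3}3\le\kappa+\frac{\kappa^2}2+\frac{\kappa^3}3\le-\log(1-\kappa).$$
Hence $D_2\ge(1-\kappa)D_3$. Adding \eqref{first} concludes the proof.
\end{proof}

The obstruction to being a polytope is a difference in orders of contact. When we move within $\Delta$ away from $D_n=1$, the determinant $D_n$ changes only to second order, while another determinant can change to first order.

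\begin{lemma}\label{contact}
Suppose the convex hull of $\GL$ is a polytope. Let $Z\subset\{1,\dots,n-1\}$, and let $j<n$ lie outside $Z$. Let $\Delta_Z\subseteq\Delta$ be the set where $D_l=0$ for all $l\in Z$. Let $\Gamma\subseteq\Delta_Z$ be the set where also $D_n=1$, and assume it is not empty. Then the minimum of $D_j$ on $\Gamma$ is $0$ or $1$. If $D_j$ takes the value $1$ on $\Delta_Z$, the same holds for the maximum of $D_j$ on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose the extremum $\gamma$ lies in $(0,1)$, and is attained at $\x$. Put $\sigma=1$ for the minimum and $\sigma=-1$ for the maximum. Consider the face of the convex hull on which $D_l=0$ for $l\in Z$. It has finitely many vertices, all in $\GL$, and those with $D_n=1$ come from $\Gamma$. So, for a large constant $C$, the inequality
$$\sigma(D_j-\gamma)\ge-C(1-D_n)$$
holds at every vertex, and hence on the whole face.

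The set $\Delta_Z$ is convex, since $D_l=0$ means that the last entry of $x^l$ vanishes. For $\y\in\Delta_Z$, we have $D_n=1-O(\epsilon^2)$ along $\x+\epsilon(\y-\x)$, because $x^n$ is uniform. The derivative of $\log D_j$ at $\epsilon=0$ must therefore satisfy
$$\sigma\Big(\sum_l y^j_l/x^j_l-m_j\Big)\ge0 .$$
The vector $x^j$ is positive and not uniform. For the minimum, let $\y$ come from a rank one tensor; the bracket is $1/x^j_1-m_j<0$. For the maximum, take $y^j$ uniform; the bracket is positive, by the inequality of arithmetic and harmonic means. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}, part 3]
Assume that the convex hull is a polytope. For $Z\subseteq\{1,\dots,n-1\}$, let $R_Z$ be the set of multi-indices $\alpha$ with $\alpha_l<m_l$ for all $l\in Z$, and let $N_Z=|R_Z|$. If $D_l=0$ for all $l\in Z$, then the last flattening has rank at most $N_Z$.

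Suppose first that $b\le(a-1)c$. The format is not unconstrained, so $1_{\{n-1,n\}}\notin\GL$, whereas $1_{\{n-1\}}\in\GL$ by Lemma \ref{others}. Take $Z=\{1,\dots,n-2\}$ and $j=n-1$. Since $a\le b\le ac=N_Z$, there is a set $I\subseteq R_Z$ of size $b$ on which $\alpha_{n-1}$ takes all its values. The tensor $T_I$ shows that the maximum of $D_j$ on $\Gamma$ is positive. It is also less than one, contradicting Lemma \ref{contact}.

So $(a-1)c<b<N$. We claim that there are no $Z$ and $j\notin Z$ with
\begin{equation}\label{between}
N_{Z\cup\{j\}}<b<N_Z .
\end{equation}
Otherwise $D_j>0$ on $\Gamma$, by the rank bound. Choose $I$ of size $b$ with $R_{Z\cup\{j\}}\subset I\subset R_Z$. The value $m_j$ of $\alpha_j$ is less frequent on $I$ than the other values, so $T_I$ has $D_j<1$. This again contradicts Lemma \ref{contact}.

As $Z$ grows one element at a time, $N_Z$ decreases strictly from $N$ to $(a-1)c$. By the claim, $b=N_Z$ for some proper non-empty $Z$. Take $l\in Z$ and $j\notin Z$ with $j<n$, and let $Z'=(Z\setminus\{l\})\cup\{j\}$. If $N_{Z'}>b$, then the pair $(Z',l)$ satisfies \eqref{between}. If $N_{Z'}<b$, then $(Z\setminus\{l\},j)$ does. Hence $N_{Z'}=N_Z$, which means $m_j=m_l$. It follows that $m_1=\cdots=m_{n-1}$, and the format is in the family \eqref{family}.
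\end{proof}

\section{The Semi-Algebraic Description}

The Gram locus is the image of a ball, so we must compare tensors of different norms. Let $\ell_t(d)=\frac12(t-\sqrt{t^2-4d})$ be the smaller eigenvalue of a $2\times2$ matrix with trace $t$ and determinant $d$. Thus $\lambda=\ell_1$. Fix $h\ge0$. For $0\le z\le t/2$, put
$$\phi_t(z)=\ell_{t+h}\big(z(t-z)\big).$$
This is the new smaller eigenvalue when the trace is raised by $h$ and the determinant is kept.

\begin{lemma}\label{raise}
The function $\phi_t$ is increasing and concave, with $\phi_t(0)=0$. If $2z\le\tau\le t$, then $\phi_\tau(z)\le\phi_t(z)$. If $s,z_1,\dots,z_k\in[0,t/2]$ and $s\le\sum z_j$, then $\phi_t(s)\le\sum\phi_t(z_j)$.
\end{lemma}

\begin{proof}
The first two statements can be read from the two expressions
$$2\phi_t(z)=t+h-\sqrt{(t-2z)^2+2th+h^2}=t+h-\sqrt{(t+h-2z)^2+4zh}.$$
The last follows from monotonicity if some $z_j\ge s$. Otherwise, concavity gives $\phi_t(z_j)\ge z_j\phi_t(s)/s$ for all $j$.
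\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
Write $\lambda_i=\lambda(d_i)$. By \cite{HSS}, the smaller eigenvalues of the Gram matrices of a complex binary tensor of norm one are exactly the points of $[0,\frac12]^n$ with
\begin{equation}\label{polygon}
\lambda_i\le\sum_{j\ne i}\lambda_j\qquad\text{for all }i .
\end{equation}
The same holds for real tensors, by Theorem \ref{convexity} or \cite{DSL}. If $\|T\|^2=t\in(0,1)$, then the numbers $\ell_t(d_i)$ satisfy \eqref{polygon}. By Lemma \ref{raise} with $h=1-t$, so do the $\lambda_i$. Hence \eqref{polygon} describes the Gram locus.

Let $J$ be the set of indices at which the larger root is chosen. The corresponding factor of $F$ is
$$f_J=|J|-1+\sum_{j\notin J}\lambda_j-\sum_{j\in J}\lambda_j ,$$
and \eqref{polygon} says that all $f_{\{i\}}\ge0$. For $|J|\ge2$ we have $f_J\ge0$, with equality only if $|J|=2$ and $\lambda=\frac12 1_J$. That point is in the Gram locus. Also, for $i\ne j$,
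\begin{equation}\label{signs}
f_{\{i\}}-f_\emptyset=1-2\lambda_i\ge0,\qquad f_{\{i\}}+f_{\{j\}}=2\sum_{l\ne i,j}\lambda_l\ge0 .
\end{equation}

Suppose $d$ is not in the Gram locus, say $f_{\{i\}}<0$. Then $f_\emptyset<0$ and all remaining factors are positive, so $F>0$. Moreover $\sum_{j\ne i}\lambda_j<\frac12$. So the factor of $G_i$ that uses only smaller roots is negative, and each other factor contains a root greater than $\frac12$ and is positive. Thus $G_i<0$. Conversely, suppose $d$ is in the Gram locus and $F>0$. Then $f_\emptyset>0$, so $\sum_{j\ne i}\lambda_j>\frac12$ and $G_i>0$ for all $i$. This proves the description.

Polynomials in $d$ are the polynomials in $\lambda$ that are invariant under each substitution $\lambda_i\mapsto1-\lambda_i$. These substitutions permute the $2^n$ factors $f_J$ transitively, and no two factors are proportional, because $n\ge3$. Hence a polynomial in $d$ that is divisible by one $f_J$ is divisible by $F$. So $F$ is irreducible. It has degree $2^n$ in $\lambda$, and degree $2^{n-1}$ in $d$.

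The last assertion uses the classical sign-change obstruction to being a basic semi-algebraic set; see \cite{ABR}. Suppose the Gram locus is $\{g_1\ge0,\dots,g_r\ge0\}$ with all $g_l\ne0$. Write $g_l=F^{k_l}h_l$, where $F$ does not divide $h_l$. We work in the open cube, where the $\lambda_i$ are coordinates. No $h_l$ vanishes on an open piece of a hyperplane $f_J=0$. By \eqref{signs}, the non-empty piece $f_\emptyset=0$ lies in the interior of the Gram locus, and $F$ changes sign across it. So every $k_l$ is even. Now choose a point with $f_{\{1\}}=0$ at which no $h_l$ vanishes. By \eqref{signs}, nearby points with $f_{\{1\}}>0$ are in the Gram locus and have $F\ne0$. So all $h_l$ are positive near the chosen point, and all $g_l$ are non-negative there. But nearby points with $f_{\{1\}}<0$ are outside the Gram locus, a contradiction.
\end{proof}

\begin{example}
For $n\ge4$, take $d=\frac1{64}(16,9,9,4,0,\dots,0)$. Then $Q_1>0$, and $Q_2=0$ because $4-3-3+2=0$. So $d$ is in the conjectured region. It is not in the Gram locus, since
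$$\lambda_2+\cdots+\lambda_n=\tfrac14\big(6-\sqrt7-\sqrt3\big)<\tfrac12=\lambda_1 .$$
The opposite inclusion can fail too. For $n=11$, the point $(\frac14,\dots,\frac14)$ is in the Gram locus, yet
$$Q_1=(9/4)^{11}<2^{13},\qquad Q_2=\tfrac12\big(3^{330}\,5^{165}\,7^{55}\,9^{11}\,11\cdot2^{-1024}\big)^2>2^{148}.$$
\end{example}

The conjectured polynomials are the two ends of $F$. Since $\lambda(d)=d+O(d^2)$, the lowest homogeneous part of $F$ is $-Q_1\prod_{k\ge2}(k-1)^{\binom nk}$, of degree $n$. Since the roots are $\frac12\pm\sqrt{1/4-d_j}$, the highest part is $2Q_2$, of degree $2^{n-1}$. For $n=3$ there is no degree in between, and we get
$$F=2(Q_2-Q_1),\qquad G_1=(d_2-d_3)^2+\tfrac12(d_2+d_3)-\tfrac3{16}.$$
This recovers \cite[Theorem 1.4]{Sei}. The inequalities $G_i\ge0$ are printed in reverse in the arXiv statement of that theorem, but its proof uses the direction given here.

\begin{proof}[Proof of Theorem \ref{twolarge}]
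We first prove necessity. If $u=0$, take $p=q=1/(a-1)$ and $r=s=0$. Otherwise let $T$ have determinants $d$, and put $t=\|T\|^2$ and $h=1-t$. Let $\mu$ and $\nu$ be the decreasing spectra of the last two Gram matrices, with products $u$ and $v$. For $j\le n-2$ put $z_j=\ell_t(d_j)$, and let $\sigma=\sum z_j$.

Rotate the binary factors so that their Gram matrices are diagonal and decreasing. The $a\times a$ slice $U$ on which every binary index takes its first value has $\|U\|^2\ge t-\sigma$. Also $\rho_{n-1}\succeq UU^T$ and $\rho_n\succeq U^TU$. By monotonicity of eigenvalues,
$$\sum_l\min(\mu_l,\nu_l)\ge t-\sigma .$$
For $n=3$ this is Klyachko's inequality \cite[Theorem 6.3.1]{Kly}. It implies that each partial sum of $\nu$ exceeds that of $\mu$ by at most $\sigma$. So if $\sigma\le\mu_a$, then $\nu$ is majorized by $(\mu_1+\sigma,\mu_2,\dots,\mu_{a-1},\mu_a-\sigma)$, and $v$ is at least the product of these numbers. Since $0\le v\le u$, in all cases the intermediate value theorem gives $s_0\in[0,\min(\sigma,\mu_a)]$ with
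$$v=(\mu_1+s_0)\,\mu_2\cdots\mu_{a-1}\,(\mu_a-s_0).$$

Let $q$ be the geometric mean of $\mu_2,\dots,\mu_{a-1}$, and define
\begin{equation}\label{solve}
\tau=1-(a-2)q,\qquad r=\ell_\tau(v/q^{a-2}),\qquad r+s=\ell_\tau(u/q^{a-2}),\qquad p=\tau-r-s .
\end{equation}
With $\tau_0=\mu_1+\mu_a$, AM--GM gives $\tau\ge\tau_0+h$, so these numbers are real. They satisfy \eqref{pqrs}, and $p\ge\mu_1\ge q$. For $u'>v'$, the difference
\begin{equation}\label{gap}
\ell_\tau(u')-\ell_\tau(v')=\frac{2(u'-v')}{\sqrt{\tau^2-4u'}+\sqrt{\tau^2-4v'}}
\end{equation}
decreases in $\tau$. Together with Lemma \ref{raise}, this gives
$$s\le\phi_{\tau_0}(\mu_a)-\phi_{\tau_0}(\mu_a-s_0)\le\phi_{\tau_0}(s_0)\le\phi_t(s_0)\le\sum_j\phi_t(z_j)=\sum_{j\le n-2}\lambda(d_j).$$

If $q\ge1/a$ we are done. Otherwise, raise $q$ to $1/a$ in \eqref{solve}. We have $s=\tau\big(\lambda(u/g)-\lambda(v/g)\big)$, where $g=\tau^2q^{a-2}$. As $q$ grows to $1/a$, the number $\tau$ decreases and $g$ increases, so $s$ does not increase, by \eqref{gap}. At $q=1/a$ we have $p\ge\tau/2=q$. This proves necessity.

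For sufficiency, consider the decreasing probability vectors
\begin{align*}
\mu&=(p,q,\dots,q,r+s),&\omega&=\tfrac1a(1,\dots,1),\\
\nu&=(p+s,q,\dots,q,r),&\omega'&=\tfrac1{a-1}(1,\dots,1,0).
\end{align*}
Let $B$ be the segment from $\mu$ to $\omega$, and $A$ the segment from $\nu$ to $\omega'$. The product of the coordinates is at least $u$ on $B$, by log-concavity. It is at most $v$ on $A$. This is clear if $r=0$. If $r>0$, then $\nu_l\ge1/a$ for $l<a$ gives $\sum_l\xi_l/\nu_l\le a$ for all $\xi\in A$, and we apply AM--GM.

Write a point of $\Delta$ as $(z;\xi,\eta)$, where $z$ lists the smaller eigenvalues in the binary factors. Take $a\times a$ matrices $U_0,U_1$ with $\tr(U_0^TU_1)=0$, and a non-empty set $J\subseteq\{1,\dots,n-2\}$. Label the binary indices by $0$ and $1$, and form the tensor with slice $U_0$ at index $0$, slice $U_1$ at index $1_J$, and zeros elsewhere. Its Gram matrices are $\diag(\|U_0\|^2,\|U_1\|^2)$ for $j\in J$, of rank one for the other binary factors, and finally $U_0U_0^T+U_1U_1^T$ and $U_0^TU_0+U_1^TU_1$. Let $E_{kl}$ denote the matrix units. After normalizing, we obtain the following points of $\Delta$.
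\begin{enumerate}
\item The identity and the cyclic shift, of size $a$ or $a-1$, give $(\frac12 1_J;\omega,\omega)$ and $(\frac12 1_J;\omega',\omega')$. Taking $U_1=0$ gives these points for $J=\emptyset$ as well.
\item $U_0=\diag(\sqrt p,\sqrt q,\dots,\sqrt q,\sqrt r)$ and $U_1=\sqrt sE_{a1}$ give $(s1_{\{j\}};\mu,\nu)$.
\item $U_0=\sum_{l<a}\sqrt{a-l}\,E_{ll}$ and $U_1=\sum_{l<a}\sqrt l\,E_{l+1,l}$ give $(\frac12 1_J;\omega,\omega')$.
\end{enumerate}
Let $z=(\lambda(d_j))_{j\le n-2}$. By the first item and convexity, $\Delta$ contains points over $z$ with $(\xi,\eta)$ in $B\times B$ and in $A\times A$. Since $\sum z_j\ge s$ and $s\le\frac12$, the point $z$ is a convex combination of the $s1_{\{j\}}$ and the $\frac12 1_J$ with $J\ne\emptyset$. So the other two items give a point over $z$ in $B\times A$, and by symmetry one in $A\times B$. Now apply Lemma \ref{miranda}, with $A_j=B_j=\{(1-z_j,z_j)\}$ in the binary factors and with $A,B$ in the last two.
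\end{proof}

\section{The Remaining Formats}\label{remaining}

Two questions are not answered here. We have not described the Gram locus itself in the constrained formats with $a<b\le N$. For $n\ge4$, we have not decided which members of the family \eqref{family} have a polytope as convex hull. We close by showing that these cases contain a classical problem from coding theory.

The average distance of a set $I\subseteq\{0,1\}^k$ is the mean Hamming distance over all $|I|^2$ ordered pairs of its elements. Ahlswede and Katona \cite{AK} asked for its minimum over sets of a given size. See \cite{FH,Yu} for recent work.

\begin{proposition}\label{codes}
Consider the format $2\times\cdots\times2\times b$, with $k=n-1$ binary factors and $b\le2^k$. The minimum of $D_1+\cdots+D_k$ over the points of $\GL$ with $D_n=1$ is twice the least average distance of a $b$-element subset of $\{0,1\}^k$.
\end{proposition}

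\begin{proof}
For $T_I$ we have $D_j=4p_j(1-p_j)$, where $p_j$ is the mean of $\alpha_j$ on $I$. The sum of these numbers is twice the average distance of $I$.

Now let $T$ be any tensor with $D_n=1$. Rotate so that $\rho_j=\frac12\diag(1+w_j,1-w_j)$. Then $\sum D_j=k-\|w\|^2$. Let $H$ be diagonal with entries $\sum_j(-1)^{\alpha_j}w_j$, and let $I$ index its $b$ largest entries. The matrix $b\rho$ is a projection of rank $b$, so $\|w\|^2=\tr(H\rho)\le\langle w,w'\rangle$, where $w'$ is the corresponding vector for $T_I$. Hence $\|w\|\le\|w'\|$.
\end{proof}

Both behaviors occur in the family \eqref{family} for $n\ge4$. Binary tensors give a polytope, by \cite[Theorem 1.3]{Sei}. On the other hand, take fifteen binary factors and $b=16$. A Hamming ball of radius one gives $\sum_{j<n}D_j=225/64<4$. A vertex of the cube that lies in $\GL$ and has $D_n=1$ has $\sum_{j<n}D_j\ge4$, by the rank bound. So a minimizer in Proposition \ref{codes} has a coordinate in $(0,1)$. Moving towards the spectra of a rank one tensor lowers $\sum_{j<n}D_j$ to first order and $D_n$ only to second order. As in Lemma \ref{contact}, the convex hull is not a polytope.

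\begin{thebibliography}{99}
\small

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Contributions to the geometry of Hamming spaces, \emph{Discrete Math.} 17 (1977), 1--22.

\bibitem{ABR} C. Andradas, L. Br\"ocker and J. M. Ruiz, \emph{Constructible Sets in Real Geometry}, Springer, 1996.

\bibitem{Bra} S. Bravyi, Requirements for compatibility between local and multipartite quantum states, \emph{Quantum Inf. Comput.} 4 (2004), 12--26.

\bibitem{BRV} J. Bryan, Z. Reichstein and M. Van Raamsdonk, Existence of locally maximally entangled quantum states via geometric invariant theory, \emph{Ann. Henri Poincar\'e} 19 (2018), 2491--2511.

\bibitem{DMW} H. Derksen, V. Makam and M. Walter, Maximum likelihood estimation for tensor normal models via castling transforms, \emph{Forum Math. Sigma} 10 (2022). Numbering as in arXiv:2011.03849.

\bibitem{DSL} I. Domanov, A. Stegeman and L. De Lathauwer, On the largest multilinear singular values of higher-order tensors, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 1434--1453.

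\bibitem{FH} Y. Fang and H. Huang, Average pairwise Hamming distance of a subset in a hypercube, arXiv:2610.40486.

\bibitem{FM} M. Fiedler and T. L. Markham, On a theorem of Everitt, Thompson, and de Pillis, \emph{Math. Slovaca} 44 (1994), 441--444.

\bibitem{HU} W. Hackbusch and A. Uschmajew, On the interconnection between the higher-order singular values of real tensors, \emph{Numer. Math.} 135 (2017), 875--894.

\bibitem{HSS} A. Higuchi, A. Sudbery and J. Szulc, One-qubit reduced states of a pure many-qubit state: polygon inequalities, \emph{Phys. Rev. Lett.} 90 (2003), 107902.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in \emph{Algebraic Geometry}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kir} F. Kirwan, Convexity properties of the moment mapping, III, \emph{Invent. Math.} 77 (1984), 547--552.

\bibitem{Kly} A. Klyachko, Quantum marginal problem and representations of the symmetric group, arXiv:quant-ph/0409113.

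\bibitem{Kra} S. Kr\"amer, A geometric description of feasible singular values in the tensor train format, arXiv:1701.08437.

\bibitem{Mir} C. Miranda, Un'osservazione su un teorema di Brouwer, \emph{Boll. Un. Mat. Ital.} (2) 3 (1940), 5--7.

\bibitem{Mor} S. Morelli, Dimension-free marginal inequalities for pure three-party states, arXiv:2610.28162.

\bibitem{OS} L. O'Shea and R. Sjamaar, Moment maps and Riemannian symmetric pairs, \emph{Math. Ann.} 317 (2000), 415--457.

\bibitem{Sei} A. Seigal, Gram determinants of real binary tensors, \emph{Linear Algebra Appl.} 544 (2018), 350--369. Numbering as in arXiv:1612.04420.

\bibitem{Yu} L. Yu, On average distance, level-1 Fourier weight, and Chang's lemma, arXiv:2504.02593.

\end{thebibliography}
\end{document}
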